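\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\GL}{{\bf GL}}

\begin{document}

\title[Local triangularizability of spaces of matrices]
{On local triangularizability\\ of linear spaces of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear space of nilpotent $n\times n$ matrices is
triangularizable as soon as every $\lfloor\log_2(n+1)\rfloor$ of its
elements are simultaneously triangularizable. This number is optimal for
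every $n$ and in every characteristic. The proof rests on a sharp lower
bound for the Hankel rank of a highest weight vector in a free
associative algebra.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{}
Let $k$ be an algebraically closed field of arbitrary characteristic, and
let $L$ be a linear space of nilpotent $n\times n$ matrices over $k$. It
is an old problem to decide when $L$ is {\it triangularizable}, i.e.,
conjugate to a space of upper triangular matrices. By the theorems of
Engel, Levitzki and Jacobson, this is so if $L$ is closed under the
commutator, the product, or the Jordan product, see \cite{rr}. By
Gerstenhaber's theorem, \cite{gerstenhaber}, it is so if
$\dim L=n(n-1)/2$.

Some assumption is needed: for $n\geqslant 3$ there are
nontriangularizable spaces of nilpotent matrices, see \cite{mor}. The
smallest one underlies Suttles' counterexample, \cite{suttles}, to
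Albert's conjecture on the nilpotency of commutative power-associative
nilalgebras. Losik, Michor and Popov, \cite{lmp}, determined the
semisimple Lie algebras in which such spaces occur.

One is thus led to a local-to-global problem: {\it what is the least
number $r=r(n)$ such that $L$ is triangularizable whenever every $r$ of
its elements are simultaneously triangularizable?} The relation between
local and global reducibility of spaces of nilpotent matrices is studied
by Mastnak, Omladi\v c, Radjavi and \v Sivic in \cite{mors}. The examples
just mentioned give $r(n)\geqslant 2$ for $n\geqslant 3$. Since $L$ is
triangularizable if and only if all products of $n$ of its elements
vanish, $r(n)\leqslant n$. For arbitrary sets of nilpotent matrices the
latter bound cannot be improved, as the matrix units
$E_{12},E_{23},\ldots,E_{n1}$ show. For linear spaces, we have found no
determination of $r(n)$ in the literature.

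We solve this problem by proving that
\begin{equation}\label{answer}
r(n)=\lfloor\log_2(n+1)\rfloor\quad\mbox{for every $n$.}
\end{equation}
Equivalently, a nontriangularizable space of nilpotent $n\times n$
matrices all of whose subspaces of dimension at most $r$ are
triangularizable exists if and only if $n\geqslant 2^{r+1}-1$. Thus pairs
suffice exactly up to $n=6$, and triples exactly up to $n=14$. The
extremal spaces are elementary exterior algebra analogues of the
$3\times3$ example, and no novelty is claimed for them. The point is that
there are no smaller ones.

To prove this, we attach to $L$ a sequence of noncommutative polynomials
and estimate their Hankel ranks from both sides. The Hankel rank is the
least number of states of a weighted automaton computing the polynomial,
\cite{fliess}. In the homogeneous case it is also the least size of an
algebraic branching program, \cite{nisan}. We show that a highest weight
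vector of weight $(\nu_1,\ldots,\nu_m)$ has Hankel rank at least
\begin{equation*}
1+\nu_1+2\nu_2+4\nu_3+\ldots+2^{m-1}\nu_m,
\end{equation*}
and that this bound is attained for every partition $\nu$.

We give three applications. First, the invariant algebra of any number of
$n\times n$ matrices is integral over the polarizations of the invariants
of $r$ matrices if and only if $n\leqslant 2^{r+1}-2$. For $r=1$ and
characteristic $0$ this is a result of \cite{lmp}. Second, we determine
to within $1$ the analogue of $r(n)$ for spaces of not necessarily
nilpotent matrices. Finally, we show that the least dimension of a
nonnilpotent algebra, not necessarily associative, whose $r$-generated
subalgebras are nilpotent lies between $2^r-1$ and $2^{r+1}+r$. This
concerns nilpotency only. It does not settle Albert's problem on
solvability, for the present state of which see \cite{nu}.

\subsection{Notation}
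$\M_n$ is the algebra of $n\times n$ matrices over $k$. The algebra
generated by a set of operators is not assumed to contain the identity.
We use without comment that, for a set of operators on an $n$-dimensional
space, the following are equivalent: it generates a nilpotent algebra;
all products of $n$ of its elements vanish; it is strictly upper
triangular in some basis.

$F=k\langle x_1,\ldots,x_m\rangle$ is the free associative algebra with
identity, and $F_N$ is its component of degree $N$. The group $\GL_m$
acts on $F$ by linear substitutions of the variables.

For a word $w$ in $x_1,\ldots,x_m$, we denote by $|w|$ its length and by
$|w|_j$ the number of occurrences of $x_j$ in it. A polynomial $f\in F$
has {\it weight} $\nu=(\nu_1,\ldots,\nu_m)$ if $|w|_j=\nu_j$ for all $j$
and all words $w$ occurring in $f$. We put
\begin{equation*}\textstyle
b(\nu):=1+\sum_{j=1}^m 2^{j-1}\nu_j.
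\end{equation*}

$D_{ij}$ is the derivation of $F$ that sends $x_j$ to $x_i$ and the other
variables to $0$.

\section{\bf Ranks of highest vectors}

\subsection{}
For $f=\sum_w c_ww\in F$ and a word $u$, put
$\partial_uf:=\sum_w c_{uw}w$.

\begin{definition}\label{rank}
The {\it rank} (Hankel rank) $\rk f$ of $f\in F$ is the dimension of the
linear span of the polynomials $\partial_uf$, where $u$ runs through all
words, including the empty one.
\end{definition}

If $f\in F_N$, then $\partial_uf\in F_{N-|u|}$. Hence
\begin{equation}\label{flat}\textstyle
\rk f=\sum_{i=0}^N\operatorname{rank}C_i(f),\quad\mbox{where}\quad
C_i(f):=(c_{uw})_{|u|=i,\;|w|=N-i}.
\end{equation}
The matrix $C_i(f)$ represents $f$ as an element of $F_i\otimes F_{N-i}$.
Its rank is a lower semicontinuous $\GL_m$-invariant function of $f$.
Therefore, for every $s$,
\begin{equation}\label{closed}
\{f\in F_N\mid \rk f\leqslant s\}\quad
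\mbox{is a closed $\GL_m$-stable cone.}
\end{equation}

\begin{definition}\label{highest}
A {\it highest vector of weight $\nu$} is a nonzero polynomial $f\in F$
of weight $\nu$ such that $D_{ij}f=0$ for all $i<j$.
\end{definition}

\begin{example}\label{standard}
Let $s_c:=\sum_{\sigma\in {\rm S}_c}\operatorname{sgn}(\sigma)
x_{\sigma(1)}\cdots x_{\sigma(c)}$ be the standard polynomial. Every
$\partial_us_c$ is either $0$ or, up to sign, the standard polynomial in
those of $x_1,\ldots,x_c$ that do not occur in $u$. So $C_i(s_c)$ has
rank $\binom ci$; this is the count made in \cite{nisan} for the
determinant.

Let $\nu$ be a partition with at most $m$ parts, and let $c_1,\ldots,c_l$
be the lengths of its columns. Then $f=s_{c_1}\cdots s_{c_l}$ is a
highest vector of weight $\nu$. For $i=c_1+\ldots+c_{a-1}+i'$ with
$1\leqslant i'\leqslant c_a$, the matrix $C_i(f)$ has the same rank as
$C_{i'}(s_{c_a})$. Hence
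\begin{equation*}\textstyle
\rk f=1+\sum_{a=1}^l(2^{c_a}-1)=b(\nu).
\end{equation*}
\end{example}

\subsection{}\label{patterns}
We now show that no highest vector has smaller rank than in this example.
The {\it pattern} of a word is the sequence obtained by replacing every
letter $x_1$ by $1$ and every other letter by $0$. Patterns of the same
length are ordered lexicographically from the left, with $0<1$.

Let $f=\sum_wc_ww\in F_N$ be a highest vector, and let
$p=(p_1,\ldots,p_N)$ be the least pattern of a word occurring in $f$. For
$0\leqslant i\leqslant N$, denote by $W_i$ the linear span of the
polynomials $\partial_uf$, where $u$ runs through the words with pattern
$(p_1,\ldots,p_i)$. This is a nonzero subspace of $F_{N-i}$.

\begin{lemma}\label{injective}
For every $i<N$, the map $\partial_{x_1}$ is injective on $W_i$.
\end{lemma}

\begin{proof}
Let $j\geqslant2$. Let $u$ be a word, and let $g$ be a homogeneous
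polynomial of degree at least $|u|$. Applying the Leibniz rule to
$g=\sum_{|u'|=|u|}u'\,\partial_{u'}g$, we obtain
\begin{equation}\label{leibniz}\textstyle
\partial_uD_{1j}g=D_{1j}\partial_ug+\sum_{u'}\partial_{u'}g,
\end{equation}
where the last sum is taken over the words $u'$ obtained from $u$ by
replacing one occurrence of $x_1$ by $x_j$.

Take $g=f$, and let $u$ have pattern $(p_1,\ldots,p_i)$. Every $u'$ in
\eqref{leibniz} has a smaller pattern than $u$, so $\partial_{u'}f=0$ by
the choice of $p$. As $D_{1j}f=0$, it follows that $D_{1j}W_i=0$.

Now take $g\in W_i$ and $u=x_1$. Then \eqref{leibniz} reads
$\partial_{x_j}g=-D_{1j}\partial_{x_1}g$. So $\partial_{x_1}g=0$ implies
$\partial_{x_j}g=0$ for all $j$. Since $g$ is homogeneous of degree
$N-i>0$, this gives $g=0$.
\end{proof}

\begin{theorem}\label{bound}
If $f$ is a highest vector of weight $\nu$, then $\rk f\geqslant b(\nu)$.
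\end{theorem}

\begin{proof}
We use induction on $m$. For $m=1$, the polynomial $f$ is a multiple of
$x_1^{\nu_1}$ and has rank $\nu_1+1$. Let $m\geqslant2$. Keep the
notation of Subsection~\ref{patterns} and put
\begin{equation*}
d_i:=\dim W_i,\qquad I:=\{i\mid 0\leqslant i<N,\ p_{i+1}=0\}.
\end{equation*}

Grade $F$ by the total degree and by the degree in $x_1$. The space $W_i$
has bidegree $(N-i,\;\nu_1-p_1-\ldots-p_i)$. For $i\in I$, the space
$\partial_{x_1}W_i$ has the same total degree as $W_{i+1}$, but its
degree in $x_1$ is smaller by one. So the spaces
\begin{equation*}
W_i\quad(0\leqslant i\leqslant N),\qquad \partial_{x_1}W_i\quad(i\in I)
\end{equation*}
have pairwise distinct bidegrees. They all lie in the span of the
$\partial_uf$. By Lemma~\ref{injective},
$\dim\partial_{x_1}W_i=d_i$. Exactly $\nu_1+1$ of the indices
$0,\ldots,N$ are not in $I$, and every $d_i$ is positive. Hence
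\begin{equation}\label{double}\textstyle
\rk f\geqslant\sum_{i=0}^Nd_i+\sum_{i\in I}d_i
\geqslant 1+\nu_1+2\sum_{i\in I}d_i.
\end{equation}

Let $f'\in k\langle x_2,\ldots,x_m\rangle$ be obtained from $f$ by
keeping only the words with pattern $p$ and then erasing all letters
$x_1$. Erasing is injective on the words with a given pattern, so
$f'\neq0$. For $2\leqslant i<j$, the derivation $D_{ij}$ preserves
patterns and commutes with erasing. Therefore $f'$ is a highest vector of
weight $(\nu_2,\ldots,\nu_m)$ and of degree $N':=N-\nu_1$.

Write $I=\{i_0<\ldots<i_{N'-1}\}$. The sequence $(p_1,\ldots,p_{i_a})$
contains exactly $a$ zeros. The rows of $C_{i_a}(f)$ indexed by the words
with this pattern form a matrix of rank $d_{i_a}$, and $C_a(f')$ is a
submatrix of it. Since $C_{N'}(f')$ has rank $1$, formula \eqref{flat}
and the inductive assumption give
\begin{equation}\label{erase}\textstyle
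\sum_{i\in I}d_i\geqslant\rk f'-1\geqslant\sum_{j=2}^m2^{j-2}\nu_j.
\end{equation}
The claim follows from \eqref{double} and \eqref{erase}.
\end{proof}

\begin{corollary}\label{submodule}
Let $J$ be a $\GL_m$-stable subspace of $F_N$ and let $f\in J$,
$f\neq0$. Then $J$ contains a highest vector whose weight $\nu$ satisfies
$b(\nu)\leqslant\rk f$.
\end{corollary}

\begin{proof}
By \eqref{closed}, the lines in $J$ spanned by polynomials of rank at
most $\rk f$ form a nonempty projective $\GL_m$-variety. Let $B$ be the
Borel subgroup generated by the diagonal torus and the substitutions
$x_j\mapsto x_j+tx_i$, where $i<j$, $t\in k$. A connected solvable group
acting on a nonempty complete variety has a fixed point,
\cite[Theorem 10.4]{borel}. So there is a $B$-eigenvector $g\in J$ with
$\rk g\leqslant\rk f$. It has some weight $\nu$ and is fixed by the above
substitutions. Taking the coefficient of $t$ yields $D_{ij}g=0$ for
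$i<j$. Now apply Theorem~\ref{bound} to $g$.
\end{proof}

\begin{corollary}\label{isotypic}
Let $\operatorname{char}k=0$ and let $\nu$ be a partition of $N$ with at
most $m$ parts. The least rank of a nonzero element of the $\nu$-isotypic
component of the $\GL_m$-module $F_N$ is $b(\nu)$.
\end{corollary}

\begin{proof}
The highest vectors lying in this component are precisely those of weight
$\nu$. So Corollary~\ref{submodule} and Example~\ref{standard} apply.
\end{proof}

\section{\bf Local and global triangularizability}

\subsection{}
For the applications it is convenient to allow several linear
parametrizations at once. Let $E$ and $V$ be finite dimensional vector
spaces, $\dim V=n$, and let $\Phi$ be a set of linear maps $E\to\End V$.

\begin{definition}\label{phinil}
A subspace $S$ of $E$ is {\it $\Phi$-nilpotent} if the operators
$\varphi(a)$, where $\varphi\in\Phi$ and $a\in S$, generate a nilpotent
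algebra.
\end{definition}

\begin{example}\label{exterior}
Let $\dim E=m\geqslant2$. Fix an isomorphism of $\bigwedge^mE$ with
$\bigwedge^0E=k$ and put
\begin{equation*}\textstyle
V:=\bigwedge^0E\oplus\bigwedge^1E\oplus\ldots\oplus\bigwedge^{m-1}E,
\qquad\dim V=2^m-1.
\end{equation*}
For $a\in E$, let $\rho(a)\in\End V$ be exterior multiplication by $a$,
with $\bigwedge^mE$ identified with $\bigwedge^0E$. Take $\Phi=\{\rho\}$.

Let $S$ be a proper subspace of $E$. A product of $m$ elements of
$\rho(S)$ annihilates $\bigwedge^0E$. Every summand of $V$ is carried
into $\bigwedge^0E$ in at most $m-1$ steps, so all products of $2m-1$
elements of $\rho(S)$ vanish. Thus $S$ is $\Phi$-nilpotent. But $E$ is
not: for a basis $e_1,\ldots,e_m$ of $E$, the operator
$\rho(e_1)\cdots\rho(e_m)$ acts on $\bigwedge^0E$ by a nonzero scalar.

Note also that $\rho(a)^2$ vanishes on $\bigwedge^iE$ for
$i\leqslant m-2$. Since $\rho(a)$ maps $\bigwedge^{m-1}E$ to
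$\bigwedge^0E$, it follows that
\begin{equation}\label{cube}
\rho(a)^3=0\quad\mbox{for every $a\in E$.}
\end{equation}
\end{example}

\subsection{}\label{critical}
In this subsection and in the next two lemmas we assume that
$\dim E=m\geqslant1$, that $E$ is not $\Phi$-nilpotent, and that every
hyperplane of $E$ is $\Phi$-nilpotent.

Given a basis $e=(e_1,\ldots,e_m)$ of $E$, a sequence
$\varphi=(\varphi_1,\ldots,\varphi_N)\in\Phi^N$ and a word
$w=x_{i_1}\cdots x_{i_N}$, put
\begin{equation*}
w(\varphi,e):=\varphi_1(e_{i_1})\cdots\varphi_N(e_{i_N})\in\End V.
\end{equation*}
For the empty word this is the identity operator. Define
\begin{equation}\label{kappa}
\kappa(N):=\min\{\,|w|_m\mid |w|=N,\ w(\varphi,e)\neq0
\ \mbox{for some $\varphi$ and some basis $e$}\}.
\end{equation}
The set in \eqref{kappa} is nonempty because $E$ is not $\Phi$-nilpotent.
Deleting the last factor of a nonzero product shows that $\kappa$ is
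nondecreasing. The hyperplane spanned by $e_1,\ldots,e_{m-1}$ is
$\Phi$-nilpotent, so $w(\varphi,e)=0$ whenever $w$ has $n$ consecutive
letters different from $x_m$. Hence $N<(\kappa(N)+1)\,n$, and $\kappa$ is
unbounded. Consequently, there are arbitrarily large $K$ such that, for
some $N$,
\begin{equation}\label{jump}
\kappa(N)=K<\kappa(N+1).
\end{equation}

Fix such $K$ and $N$. Choose $e$, $\varphi\in\Phi^N$, $v\in V$ and
$\lambda\in V^*$ so that the polynomial
\begin{equation}\label{g}
g:=\sum_{|w|=N,\ |w|_m=K}\lambda\bigl(w(\varphi,e)v\bigr)\,w\in F_N
\end{equation}
is nonzero. This is possible by \eqref{kappa}.

\begin{lemma}\label{lower}
$\rk g\geqslant 1+K(2^m-1)$.
\end{lemma}

\begin{proof}
Let $J$ be the set of all $h\in F_N$ such that, for every
$\gamma\in\GL_m$, all words $w$ occurring in $\gamma\cdot h$ satisfy
$|w|_m\geqslant K$. This is a $\GL_m$-stable subspace. Consider
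\begin{equation*}\textstyle
f:=\sum_{|w|=N}\lambda\bigl(w(\varphi,e)v\bigr)\,w.
\end{equation*}
The maps $\var
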